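\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\grid}{\mathfrak{g}}
\newcommand{\rect}{\mathfrak{r}}
\newcommand{\ibox}[1]{\llbracket #1\rrbracket}
\newcommand{\halt}[1]{{\downarrow}_{[#1]}}
\newcommand{\code}{\langle\tau\rangle}
\newcommand{\limspace}{\overleftarrow{X}}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\polylog}{polylog}

\title[No fixpoint required]{No fixpoint required: a short proof of sofic realization for multidimensional substitution-based shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B10; Secondary 68Q09}

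\begin{document}

\begin{abstract}
Callard, Guillon, Paviet Salomon and Vanier proved that substitutions on growing alphabets of Wang tiles have sofic limit spaces, provided that each level handles an amount of information sublinear in the facets of its macro-tiles. We give a short, self-contained proof of their theorem which uses no self-simulation. The levels of the substitution are drawn side by side, on sparser and sparser sublattices, with one finite set of tiles. The proof also allows faster growth of the rectangles and needs no bound on their eccentricity.
\end{abstract}

\maketitle

\section{Introduction}

A shift of finite type (SFT) is a set of colorings of $\Z^d$ defined by finitely many local rules, and a sofic shift is what remains of an SFT when part of each color is forgotten. In dimension $d\ge2$, no workable characterization of sofic shifts is known. The usual obstruction is that a box communicates with its exterior only through its boundary. In the other direction, many shifts that need little communication have been proved sofic: substitutive shifts~\cite{Moz89}, effective $S$-adic shifts~\cite{AS14}, seas of squares~\cite{Wes17} and effective shifts of low density~\cite{Des21}.

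Callard, Guillon, Paviet Salomon and Vanier recently unified these examples in their \emph{fixed-point lemma}~\cite[Lemma~3.1]{CGPV26}. It concerns infinite sequences of Wang tilings, each obtained from the next by a non-deterministic rectangular substitution. Roughly, if the tiles of level $\ell$ cover boxes whose facets have area at least $\tilde\mu_\ell$, and can be described and substituted in time $O(\tilde\mu_\ell^{\alpha})$ for some $\alpha<1$, then the tilings of level $0$ form a sofic shift.

Their proof extends the self-simulating tilings of Durand, Romashchenko and Shen~\cite{DRS12}. A substitution step may be far too small to host a step of self-simulation. They therefore interleave two hierarchies, one of substitutions and one of simulations, and most of the work consists in moving information between the two.

In this article, we prove the theorem with a single hierarchy. The starting point is that the exponent $\alpha<1$ leaves room to spare. A tile of level $\ell$ covers a box whose sides are all at least $2^\ell$. If we keep only one coordinate in $2^{\ell/h}$, a side of length $N$ retains about $N^{1-1/h}$ cells or more, which is enough for the computation when the constant $h$ is large. So each level can be drawn on its own sparse sublattice, and no level has to simulate another. Two elementary tools make this work:
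\begin{itemize}
\item The \emph{box lemma} (Lemma~\ref{lem:box}): a finite tileset can verify, in any box, a non-deterministic multitape computation whose length is proportional to the smallest facet of the box. The proof checks a stack by induction on the dimension.
\item The \emph{tower lemma} (Lemma~\ref{lem:tower}): a sofic shift can hold one configuration on each lattice of a chain of meshes $1,2,4,\dots$, with local rules between consecutive ones.
\end{itemize}
Both are proved in full. Kleene's recursion theorem, the staircase lemma, the processor arrays with their sorting algorithm, the routing lemma and the pipes between simulation levels used in~\cite{CGPV26} are not needed. Nor do we invoke Mozes's theorem or the simulation theorem for effective shifts~\cite{AS13,DRS12}.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:prel} fixes the definitions.
\item Section~\ref{sec:main} states the theorem and discusses earlier work.
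\item Sections~\ref{sec:box} and~\ref{sec:tower} prove the two tools.
\item Section~\ref{sec:proof} proves the theorem, and Section~\ref{sec:persp} lists two questions.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Standard notions and notations}
We work in dimension $d\ge2$, with standard basis $e_1,\dots,e_d$. A \emph{line of direction $k$} is a line parallel to $e_k$.

\subsubsection*{Boxes}
A \emph{shape} is a vector $n=(n_1,\dots,n_d)$ of positive integers. Shapes are compared and multiplied coordinatewise. A \emph{box} of shape $n$ is a translate of $\ibox n=\prod_k\{0,\dots,n_k-1\}$. Its \emph{corner} is its lowest cell, and coordinates in a box are counted from the corner. The longest side and the smallest facet have sizes
\[ \lambda(n)=\max_k n_k,\qquad \mu(n)=\min_k\prod_{k'\ne k}n_{k'}. \]
Both are non-decreasing in $n$, and $\mu(nn')\ge\mu(n)\mu(n')$.

\subsubsection*{Grids}
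A \emph{grid} $\grid=(\rect_p)_{p\in\Z^d}$ is a partition of $\Z^d$ into boxes such that $\rect_{p+e_k}$ follows $\rect_p$ in direction $k$, facet to facet. Equivalently, it is a product of $d$ partitions of $\Z$ into finite intervals. We write $\lambda(\grid)$ for the supremum of $\lambda$, and $\mu(\grid)$ for the infimum of $\mu$, over the shapes of its boxes. Being a product, a grid has a coordinatewise smallest shape $\rho(\grid)$, and $\mu(\grid)=\mu(\rho(\grid))$. It is \emph{expanding} if all sides of its boxes are at least $2$.

\subsubsection*{Lattices}
A \emph{lattice of mesh $2^j$} is a coset of $2^j\Z^d$. Any product of $d$ bi-infinite subsets of $\Z$, and in particular any lattice, is identified with $\Z^d$ by enumerating each factor in increasing order. This identification is unique up to translation. Adjacency, boxes, shapes and shift spaces on such a set are understood through it.

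\subsection{The RAM model}
We use the model of~\cite{CGPV26}. A non-deterministic RAM program $e$ has finitely many variables, an addressable memory, and addressable input and output arrays; the input is read one bit at a time. Each instruction makes a bounded number of reads and writes, and performs a jump, a non-deterministic choice or a usual (polynomial-time) arithmetic operation. It is a \emph{$\log$-RAM program} if, in accepting runs on inputs of bit length $s$, variables and memory cells hold $O(\log s)$ bits. We write $\varphi_e(I)$ for the set of outputs of accepting runs on input $I$, and $\varphi_e(I)\halt t$ for those obtained by a run of at most $t$ steps.

All our Turing machines are non-deterministic and have several tapes. Such a machine \emph{accepts within $t$ steps} if it has an accepting run of length at most $t$. Integers are written in binary, and tuples are encoded as binary words with linear overhead.

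\subsection{Symbolic dynamics}
A \emph{Wang tile} $t$ has colors $t_k^-$ and $t_k^+$ on its two faces of direction $k$, for each $k$, and a decoration $\dec(t)$. A tiling is \emph{valid} if adjacent tiles have the same color on their common face. We denote by $T_*$ the set of tiles whose $2d+1$ components are binary words, and by $\|t\|$ the length of the longest component of $t\in T_*$.

A \emph{sofic shift} is a letter-to-letter image of an SFT. Equivalently, it is the set of decorations of the valid tilings by some finite tileset. Sofic shifts are closed under intersection, letter-to-letter images and restriction to a subalphabet. They are also closed under \emph{grouping}, in which each cube $Qp+\{0,\dots,Q-1\}^d$ is read as a single letter at position $p$: take the valid $Q$-cubes as new tiles.

\subsection{Substitutions}
A $\log$-RAM program $\code$ defines a \emph{parallel substitution} $\tau$ on $T_*$. The images of a tile $a$ are the patterns $w\colon\ibox n\to T_*$, of any shape $n$, such that $w_i\in\varphi_{\code}(n,i,a)$ for all $i\in\ibox n$. It is \emph{expanding} if all sides of all images are at least $2$.

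Given tilings $x,x'$ and a grid $\grid=(\rect_p)$, we say that $x'$ \emph{substitutes to $x$ along $\grid$ in time $t$} if
\[ x_v\in\varphi_{\code}(n,i,x'_p)\halt t \]
whenever $\rect_p$ has shape $n$ and $v$ is its cell of coordinates $i$. If $\tau$ is expanding, this forces $\grid$ to be expanding.

\section{Sofic realization}\label{sec:main}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $\code$ be a $\log$-RAM program defining a parallel expanding substitution on $T_*$. Let $\alpha<1$ and $\delta<1$ be rational, let $K\in\N$, and let $X\subseteq\mathcal A^{\Z^d}$ be a sofic shift on a finite alphabet $\mathcal A\subseteq\{0,1\}^*$. Let $\limspace$ be the set of $x\in X$ for which there are grids $(\grid_\ell)_{\ell\in\N}$ and valid $T_*$-tilings $(x^{(\ell)})_{\ell\in\N}$ such that $\dec(x^{(0)})=x$ and, for every $\ell\in\N$:
\begin{enumerate}[label=\textup{(\alph*)}]
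\item $2\le\lambda(\grid_\ell)\le2^{K\tilde\mu_\ell^{\delta}}$;
\item $\lambda(\grid_\ell)\le\mu(\grid_\ell)^{K\log\tilde\mu_{\ell+1}}$;
\item every tile $t$ of $x^{(\ell)}$ satisfies $\|t\|\le K\tilde\mu_{\ell-1}^{\alpha}$;
\item $x^{(\ell+1)}$ substitutes to $x^{(\ell)}$ along $\grid_\ell$ in time $K\tilde\mu_\ell^{\alpha}$.
\end{enumerate}
Here $\tilde\mu_\ell=\prod_{0\le j<\ell}\mu(\grid_j)$, so that $\tilde\mu_{-1}=\tilde\mu_0=1$. Then $\limspace$ is a sofic shift. The same holds if \textup{(b)} is deleted from the definition.
\end{theorem}

\subsection{Comments}

\subsubsection*{Numeric bounds}
The case $\delta<\frac12$, with (b), is the fixed-point lemma of~\cite{CGPV26}.\footnote{For $d=1$, conditions (a) and (b) are incompatible, so nothing is lost by assuming $d\ge2$.} Its authors remark that their method could reach $\delta<1$ at the cost of excluding small rectangles. No such restriction arises here. Since the grids are expanding, $\tilde\mu_\ell\ge2^\ell$. If $\delta$ or $\alpha$ is negative, then (a) or (d) fails for large $\ell$ and $\limspace$ is empty. We therefore assume $\alpha,\delta\ge0$.

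\subsubsection*{Relation to existing literature}
From~\cite{CGPV26} we keep the way of describing one level: tiles store their position in a grid together with guessed bounds on the earlier grids, and a parent talks only to the child in its corner. The use of the longest side of a box as working room for a computation laid on its smallest facet also comes from there.

The dyadic skeleton of Section~\ref{sec:tower} is a variant of Robinson's~\cite{Rob71}, described by ranks of lines as in Levin's account~\cite{Lev05}. Robinson already used it to keep computations of different scales apart. Such skeletons also underlie~\cite{Moz89} and~\cite{AS13}, where different scales communicate. The closest precedent we know for the tower lemma is the dyadic encoding of Aubrun and Sablik~\cite{AS16}, which stores in one row of a hyperbolic tiling all the rows above it.

Checking a RAM run by sorting its accesses is the method of Gurevich and Shelah~\cite{GS89}, also used in~\cite{CGPV26}. Reducing a multitape run to a few stack conditions goes back to Book and Greibach~\cite{BG70}. Recognizable picture languages were introduced in~\cite{GR92}, and Borchert~\cite{Bor08} related their higher-dimensional versions to non-deterministic polynomial time. We need the exact exponent, which Lemma~\ref{lem:stack} provides.

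\section{Computations in higher-dimensional boxes}\label{sec:box}

\subsection{From RAM programs to Turing machines}

\begin{lemma}[after~\cite{GS89}]\label{lem:ram}
For every $\log$-RAM program $e$, there is a Turing machine that accepts $(I,O,t)$ if and only if $O\in\varphi_e(I)\halt t$, and then does so within $N\polylog N$ steps, where $N=2+|I|+|O|+t$.
\end{lemma}

\begin{proof}
Guess a run of at most $t$ steps, listing for each step its instruction and the addresses and values that it reads and writes. For a true accepting run, this takes $O(\log N)$ bits per step. Check the arithmetic and the control flow step by step, in time $\polylog N$ each. Add the bits of $I$ as writes at time $0$, and merge sort all accesses by address, then by time. One scan now checks that every read returns the last value written at its address (or the initial value), and that the final content of the output array is $O$.
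\end{proof}

\subsection{Pictures and cables}
A \emph{picture} is a map from a box to a finite alphabet. Given a finite tileset with a special color $\#$, a valid tiling of a box is \emph{framed} if $\#$ appears on all outer faces and nowhere else. A set of pictures is \emph{recognizable} if it is the set of decorations of the framed tilings by some finite tileset.

By the usual higher-block recoding, to prove recognizability we may guess finitely many auxiliary symbols in each cell and test conditions of bounded range, which may refer to the boundary of the box. We use four such constructions.
\begin{enumerate}[label=(P\arabic*)]
\item A symbol can be copied along a line, and a finite automaton can be run along every line of a given direction.
\item We can guess a sub-box with the same corner, by guessing an initial segment of each axis, and work inside it.
\item The diagonal $\{v_1=v_k\}$ can be marked, for $k\neq1$. The cells $v$ and $v+e_1+e_k$ get the same mark, and a cell with $v_1v_k=0$ is marked if and only if $v_1=v_k=0$. The place where the diagonal leaves the box shows whether $n_1\ge n_k$, and if so delimits the sub-box $\{v_1<n_k\}$.
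\item Order each slice $\{v_1=\text{const}\}$ lexicographically by $(v_2,\dots,v_d)$. Each cell can know the symbol of its successor, so a finite automaton can be run along this order. Indeed, by (P1) the cell $v$ can know the symbol $w_k(v)$ at $(v_1,\dots,v_k,0,\dots,0)$, for every $k$. The symbol of its successor is $w_k(v+e_k)$, where $k\ge2$ is the last coordinate of $v$ that is not maximal.
\end{enumerate}

A \emph{cable of direction $k$} is a picture that is constant on each line of direction $k$, and whose values, called \emph{entries}, are words of bounded length. Let $\pi=(\pi(1),\dots,\pi(d))$ be an ordering of the axes, and let $\pi^k$ be obtained from it by swapping the axis $k$ with the first one. The \emph{address} of a line of direction $k$ is the list of its coordinates on the axes $\pi^k(2),\dots,\pi^k(d)$. The \emph{$\pi$-text} of a cable is the concatenation of the entries of its lines, in lexicographic order of their addresses. For a cable of direction $k$, the $\pi$-text and the $\pi^k$-text are equal. When $\pi=(1,\dots,d)$, we simply say \emph{text}.

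\subsection{Checking a stack}
Fix a finite set of opening brackets $a$, with closing brackets $\bar a$. The \emph{reduced form} of a word is obtained by deleting factors $a\bar a$ as long as possible. It does not depend on the order of the deletions. A \emph{Dyck word} is a word whose reduced form is empty. Reading $a$ as ``push $a$'' and $\bar a$ as ``pop $a$'', Dyck words are the legal histories of a stack that starts and ends empty.

\begin{lemma}[Stack lemma]\label{lem:stack}
Let $c\ge1$. In every dimension $d\ge1$, the following pictures form a recognizable set: the cables of direction $1$, on boxes whose first side is a longest one, whose entries have length at most $c$ and whose text is a Dyck word.
\end{lemma}

\begin{proof}
The \emph{height} at a position of a word is the number of opening brackets minus the number of closing brackets before it. The \emph{depth} of a bracket is the smaller of the heights on its two sides. Given $m\ge1$, deal the brackets of a word $w$ into $m$ \emph{piles}: pile $u\in\{0,\dots,m-1\}$ is the subword of the brackets of depth $u$ modulo $m$. The two brackets of a factor $a\bar b$ have the same depth, so they are adjacent in their pile, and deleting them changes no other depth. This has two consequences.

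\emph{(1) The word $w$ is a Dyck word if and only if all its piles are.} If $w$ is a Dyck word, the deletions that empty it also empty the piles. Conversely, suppose that the piles are Dyck words and that $w$ is non-empty. Then $w$ starts with an opening bracket and ends with a closing one, so it has a factor $a\bar b$. This is a factor of a pile, hence $a=b$. Delete it and conclude by induction on the length.

\emph{(2) If $w$ is a Dyck word, the part of a pile that comes from a factor of $w$ of length at most $cm$ has a reduced form of length at most $2c$.} Indeed, the factor reduces to closing brackets followed by opening brackets, by deletions that are also deletions in the piles. Each of these two runs has at most $cm$ brackets, of distinct consecutive depths, so it gives at most $c$ brackets to each pile.

We now argue by induction on $d$, for all $c$ at once. For $d=1$ the text is a single entry, and the condition is local. Let $d\ge2$, let $n$ be the shape of the box, and take $m=n_d$. By (P3), we check that $n_1$ is a longest side and mark the sub-box $\{v_1<m\}$. Write its cells as $(u,z,t)$, with $u,t<m$ and $z=(v_2,\dots,v_{d-1})$, so that the entries of the cable have addresses $(z,t)$. The cell $(u,z,t)$ stores:
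\begin{itemize}
\item a bit telling whether the height just before the entry $(z,t)$ is $u$ modulo $m$;
\item the reduced form of the part of pile $u$ that comes from the entries $(z,0),\dots,(z,t)$.
\end{itemize}
We require this word to have length at most $2c$, which by (2) excludes no Dyck text.

These data can be checked locally. On the first line, only the bit at $u=0$ is set. From a line to the next one in the order of (P4), the bits are shifted cyclically by the height variation of the entry, which is at most $c$ in absolute value. The wrap-around is handled by (P1). The bits at $u-c,\dots,u+c$ modulo $m$ tell which brackets of the entry $(z,t)$ go to pile $u$. The word stored at $(u,z,t)$ is obtained by appending these brackets to the word at $(u,z,t-1)$, or to the empty word if $t=0$, and reducing.

Finally, copy the word stored at $(u,z,m-1)$ along direction $d$ to the diagonal cell $(u,z,u)$, and from there along direction $1$. This defines a new cable of direction $1$, with entries of length at most $2c$. In the $(d-1)$-dimensional box $\{v_d=u\}$, its text has the same reduced form as pile $u$. By the induction hypothesis, we can check in all these boxes that the text is a Dyck word. By (1), this is the required condition.
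\end{proof}

\subsection{Checking a computation}
Let $\pi$ be an ordering of the axes, and let $n$ be a shape with $n_{\pi(1)}=\lambda(n)$. In a box of shape at least $n$, call a line \emph{$n$-usable} if its address lies in $\ibox{n_{\pi(2)},\dots,n_{\pi(d)}}$. There are $\mu(n)$ such lines in each direction, and they all meet the sub-box $\ibox n$. In direction $\pi(1)$, every line that meets $\ibox n$ is $n$-usable.

\begin{lemma}[Box lemma]\label{lem:box}
Fix a Turing machine $\cM$ with $s$ binary input words, an ordering $\pi$, and directions $k_1,\dots,k_s$. There is a recognizable set $\mathcal R$ of $s$-tuples of cables on a common box, with these directions and with entries $0$, $1$ or empty, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $\pi$-texts of every tuple in $\mathcal R$ are accepted by $\cM$.
\item Let $n_{\pi(1)}=\lambda(n)$. A tuple of cables on a box of shape at least $2n$ belongs to $\mathcal R$ whenever its non-empty lines are $n$-usable and $\cM$ accepts its $\pi$-texts within $\mu(n)$ steps.
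\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\pi=(1,\dots,d)$. Replacing each tape by two stacks, we turn $\cM$ into a machine in which each transition pushes or pops one specified symbol on one stack. Initially each stack holds a bottom marker, and the input words are pushed on the first $s$ stacks. Acceptance requires a final state and empty stacks. For some constant $c$, inputs of length at most $t$ that $\cM$ accepts within $t\ge1$ steps are accepted within $ct$ transitions. The set $\mathcal R$ is defined by the following checks.

\emph{Turning the cables.} Guess a sub-box $B$ with the same corner, whose first side is a longest one. For a cable of direction $k$, require each non-empty line to meet $\Delta_k=B\cap\{v_1=v_k\}$. If $k\ne1$, each line of direction $1$ in $B$ meets $\Delta_k$ in exactly one cell, and the line of direction $k$ through that cell has the same address. So the cable of direction $1$ on $B$ that agrees with the given one on $\Delta_k$ has the same text. If $k=1$, take the restriction to $B$. All inputs are now cables of direction $1$ on $B$.

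\emph{The run.} Guess one more cable of direction $1$ on $B$, whose entries are lists of at most $c$ transitions. By (P4), check that all transitions come after all input letters, and that they form a path from the initial state to a final state. For each stack, form the cable that lists the push of the bottom marker on the first line, the pushes of its input letters, and the pushes and pops made on it by the transitions. By Lemma~\ref{lem:stack}, check that its text is a Dyck word.

If these checks succeed, the transitions form an accepting run, which proves (i). For (ii), take $B=\ibox{2n}$. Once turned, the inputs lie on lines with $v_2<n_2$. At least $\mu(n)$ lines come after these, and they can hold a run of $c\mu(n)$ transitions.
\end{proof}

\section{Rulers and towers in Wang tilings}\label{sec:tower}

\subsection{Drawing rulers}
A \emph{ruler} is a map $\nu\colon\Z\to\N\cup\{\infty\}$ such that $\{\nu\ge j\}$ is a coset of $2^j\Z$ for every $j\in\N$. The $2$-adic valuation is an example. We call $\nu(u)$ the \emph{rank} of $u$. The integers of rank $j$ form a coset of $2^{j+1}\Z$, and at most one integer has infinite rank.

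\begin{lemma}[Ruler lemma]\label{lem:ruler}
There is a sofic shift $R$, whose symbols consist of flags $o_k$, bits $b_k$ and integers $D_{kk'}\in[-3,3]$ for $k<k'$, with the following property. For each configuration of $R$ there are rulers $\nu_1,\dots,\nu_d$ such that, at every cell $v$:
\begin{itemize}
\item $o_k$ tells whether $\nu_k(v_k)=0$, and $b_k=\nu_k(v_k)\bmod2$ if this rank is finite;
\item $D_{kk'}$ and $\nu_k(v_k)-\nu_{k'}(v_{k'})$ agree once clipped to $[-2,2]$, unless both ranks are infinite.
\end{itemize}
Every $d$-tuple of rulers comes from a configuration in which $D_{kk'}=3$ wherever both ranks are infinite.
\end{lemma}

\begin{proof}
Suppose first that $d=2$, and write $D=D_{12}$. Each column carries $(o_1,b_1)$ and each row carries $(o_2,b_2)$. Where they cross, we say that the row \emph{sees} $D$ and the column \emph{sees} $-D$. Let $\omega$ be the bi-infinite repetition of $0,1,0,2,0,1,0,3$, up to translation. We impose three rules.
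\begin{enumerate}[label=(R\arabic*)]
\item Exactly every second row and every second column is flagged. A flagged line has bit $0$ and sees $\omega$.
\item On any other line, the values $\ge-1$ that it sees form a factor (finite or infinite) of the sequence obtained by inserting $-1$ between any two consecutive terms of $\omega$.
\item Wherever $|D|\le2$, we have $b_1-b_2\equiv D\pmod2$.
\end{enumerate}
They define a sofic shift, since each line can carry its current phase in the periodic sequence. Given two rulers, the rules hold if we flag rank $0$, take parities as bits, and let $D$ be the difference of ranks clipped to $[-3,3]$. Here we give infinite rank the bit $0$, and set $\infty-\infty=3$.

Conversely, take a configuration that obeys the rules, and give the flagged lines rank $0$. Suppose that ranks $0,\dots,j$ have been assigned, that the unranked lines of each direction form a coset of $2^{j+1}\Z$, and that:
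\begin{enumerate}[label=(\Alph*)]
\item a line of rank $i\le j$ has bit $i\bmod2$; if $i<j$, it sees $0$ at rank $i$, $1$ at rank $i+1$, and at least $2$ at all higher or unranked lines;
\item a line of rank $j$ sees $\omega$ on the lines that have rank $j$ or are unranked.
\end{enumerate}
For $j=0$, this is (R1). Two crossing lines of rank $j$ see opposite non-negative values, so both see $0$. Hence a row of rank $j$ sees $\dots,1,2,1,3,\dots$ on the unranked columns. These columns form two cosets of $2^{j+2}\Z$. By (R3), the coset where the row sees $1$ is the only one of the two on which all bits equal $(j+1)\bmod2$, so it does not depend on the row. Give these columns rank $j+1$, and do the same for rows. This proves (A) for $j+1$.

A line of rank $j+1$ now sees $-1$ at rank $j$, and at most $-2$ at lower ranks. Between two consecutive lines of rank $j$, it crosses exactly one line that has rank $j+1$ or is unranked. By (R2), it must see a term of $\omega$ there, and these terms spell $\omega$. This proves (B) for $j+1$. Give infinite rank to any line that is never ranked. Then (A) is the required property.

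For $d>2$, let $o_k$ and $b_k$ depend only on $v_k$, let $D_{kk'}$ depend only on $(v_k,v_{k'})$, and impose the rules for every pair of axes. The argument above recovers the ranks on an axis from its flags and bits alone, so all pairs give the same ruler on that axis.
\end{proof}

\subsection{Drawing towers}
Let $A$ be a finite alphabet and let $W$ be an SFT on the alphabet $A\times(A\cup\{\bot\})$. A \emph{$W$-tower} consists of lattices $\Z^d=\Lambda_0\supset\Lambda_1\supset\cdots$, where $\Lambda_j$ has mesh $2^j$, and of configurations $y_j\colon\Lambda_j\to A$ such that $(y_j,y_{j+1})\in W$ for all $j$. This pair is read as a configuration on $\Lambda_j$, with $y_{j+1}=\bot$ outside $\Lambda_{j+1}$.

\begin{lemma}[Tower lemma]\label{lem:tower}
The first configurations $y_0$ of the $W$-towers form a sofic shift.
\end{lemma}

\begin{proof}
Superimpose a configuration of $R$ and a configuration $y\in A^{\Z^d}$. Let $P_j$ be the set of cells whose coordinates all have rank $j$. Let $F_j$ be the set of cells whose coordinates all have rank $j$ or $j+1$.

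\emph{Storing the tower.} Translate so that $P_0=2\Z^d$. With $\mathbf1=(1,\dots,1)$, put
\[ \phi_j(v)=2v+(2^j-1)\mathbf1,\qquad\Lambda_j=\phi_j^{-1}(P_j),\qquad y_j=y\circ\phi_j\ \text{ on }\Lambda_j. \]
Equivalently, $2\Lambda_j-\mathbf1$ is the set of cells whose coordinates all have rank greater than $j$. So the $\Lambda_j$ form a chain of lattices of meshes $2^j$, and every such chain arises. Since the $P_j$ are disjoint, every sequence $(y_j)$ arises as well.

\emph{The condition on one floor.} On each axis, the integers of rank $j$ or $j+1$ come in triples $u-2^j,u,u+2^j$, with $u$ of rank $j+1$. So $F_j$, identified with $\Z^d$, is cut into cubes of side $3$, whose centers form $P_{j+1}$ and whose vertices form $P_j$. For $v\in\Lambda_{j+1}$, the cells $\phi_{j+1}(v)$ and $\phi_j(v)$ are the center and the lowest vertex of one cube. Given $s=j\bmod2$, the bits $b_k$ display these cubes. Therefore $(y_j,y_{j+1})\in W$ is a condition of finite type on the letters and bits of $F_j$, and it depends only on $s$. Let $S_s$ be a finite tileset whose tilings, through their decorations, express this condition.

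\emph{All floors at once.} For each $s\in\{0,1\}$, we add one track of Wang tiles. Call a cell \emph{active} if
\[ D_{kk'}=(b_k\oplus s)-(b_{k'}\oplus s)\quad\text{for all }k<k' \]
and, when $s=1$, none of its coordinates has rank $0$. Here $\oplus$ is addition modulo $2$. The active cells are those of the sets $F_j$ with $j\equiv s\pmod 2$, and possibly one cell whose ranks are all infinite. An active cell carries a tile of $S_s$ decorated with its letter and bits. Any other cell carries a tile with equal colors on opposite faces.

Since $d\ge2$, a line through a cell of $F_j$ has a fixed coordinate of rank $j$ or $j+1$. Its active cells are thus exactly its cells in $F_j$. A valid track therefore restricts to a valid $S_s$-tiling of each $F_j$ with $j\equiv s$. Conversely, any family of such tilings extends to a valid track, provided that no cell with infinite ranks is active. The last sentence of Lemma~\ref{lem:ruler} lets us ensure this.

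We have built a sofic shift whose configurations with $P_0=2\Z^d$ encode exactly the $W$-towers. Group it into cubes of side $2$, keep only the cubes whose corner lies in $P_0$, and read $y$ at that corner. The result is the set of all $y_0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\setcounter{subsection}{-1}
\subsection{Overview of the construction}
We first describe one level of the substitution by an infinite tileset $T$, which a Turing machine recognizes quickly. The box lemma turns a $T$-tiling into a configuration over a fixed finite alphabet, called a layer, in which each tile fills a box. The tower lemma then stacks infinitely many layers, $h$ on each lattice.

\subsection{The tileset \texorpdfstring{$T$}{T}}
A \emph{history} is a finite sequence $H=(\rho_j,\lambda_j)_{0\le j\le\ell}$, where $\rho_j$ is a shape with sides at least $2$ and $\lambda_j\in\N$. These are guessed lower and upper bounds for the boxes of $\grid_j$. Put $M_j=\prod_{0\le i<j}\mu(\rho_i)$. The history is \emph{bad} if
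\[ \lambda_\ell>2^{KM_\ell^{\delta}}\qquad\text{or}\qquad\lambda_\ell>\mu(\rho_\ell)^{K\log M_{\ell+1}}. \]
For the version of the theorem without (b), omit the second alternative. Strict inequalities between computable reals are semi-decidable, so we can fix a deterministic machine that enumerates the bad histories.

A \emph{record} is a tuple $(H,n,i,a,b)$, where $H$ is a history of length $\ell+1$, $n$ is a shape, $i\in\ibox n$ and $a,b\in T_*$, such that:
\begin{enumerate}[label=(T\arabic*)]
\item $\rho_\ell\le n$ and $\lambda(n)\le\lambda_\ell$;
\item $\|b\|\le KM_{\ell-1}^{\alpha}$ and $b\in\varphi_{\code}(n,i,a)\halt{KM_\ell^{\alpha}}$;
\item no prefix of $H$ is enumerated as bad during the first $\ell$ steps.
\end{enumerate}
It describes a tile $b$ of level $\ell$, at position $i$ in an image of shape $n$ of its parent $a$. Each record gives one tile $t$ of $T$, with colors
\[ t_k^\pm=\bigl(H,\ b_k^\pm,\ (n_{k'},i_{k'})_{k'\ne k},\ \theta_k^\pm\bigr), \]
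where
\[ \theta_k^-=\begin{cases}(a,n_k,i_k)&\text{if }i_k>0,\\ \bot&\text{otherwise,}\end{cases}
\qquad
\theta_k^+=\begin{cases}(a,n_k,i_k+1)&\text{if }i_k+1<n_k,\\ \bot&\text{otherwise.}\end{cases} \]
The decoration of $t$ has three parts:
\begin{itemize}
\item the \emph{marks} $f\in\{0,1\}^d$, where $f_k=1$ if and only if $i_k=0$;
\item the \emph{up word}, which is $(H,a)$ if $i=0$, and is empty otherwise;
\item the \emph{down word} $(H^-,b)$, where $H^-$ is $H$ without its last entry.
\end{itemize}
Since $d\ge2$ and $n_k\ge2$, a tile determines its record.

In a valid $T$-tiling, $H$ is constant and the tiles $b$ form a valid tiling. The pair $(n_k,i_k)$ depends only on the $k$-th coordinate. Along that coordinate, $i_k$ counts from $0$ to $n_k-1$ with $n_k$ and $a$ fixed, and then restarts. So the tiling has an expanding \emph{grid}: $(n,i)$ gives the shape of each cell's box and its coordinates there, $a$ is constant on each box, and $f_k=1$ exactly on the lower facets of direction $k$.

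A \emph{hierarchy} is a sequence of valid $T$-tilings $z^{(\ell)}$, with their grids $\grid_\ell=(\rect^\ell_p)$, such that the history of $z^{(0)}$ has length $1$ and, for all $\ell$ and $p$,
\begin{equation}\label{eq:link}
\text{the down word of }z^{(\ell+1)}_p\text{ is the up word of }z^{(\ell)}\text{ at the corner of }\rect^\ell_p.
\end{equation}
Its \emph{image} is the configuration of the words $\dec(b)$ in $z^{(0)}$.

\begin{claim}\label{clm:sound}
If $x\in X$ is the image of a hierarchy, then $x\in\limspace$.
\end{claim}

\begin{proof}
Let $x^{(\ell)}$ be the tiling formed by the components $b$ of $z^{(\ell)}$. By~\eqref{eq:link}, the component $a$ on $\rect^\ell_p$ is $x^{(\ell+1)}_p$, and the histories are the successive prefixes of one infinite sequence $(\rho_\ell,\lambda_\ell)_{\ell\in\N}$. As (T3) holds for every $\ell$, none of them is bad. By (T1), we have $\lambda(\grid_\ell)\le\lambda_\ell$ and $\mu(\rho_\ell)\le\mu(\grid_\ell)$, so $M_\ell\le\tilde\mu_\ell$. The upper bounds in (a)--(d) are non-decreasing in the numbers $\mu(\grid_j)$. Hence (a) and (b) hold because the grids are expanding and no history is bad, while (c) and (d) follow from (T2).
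\end{proof}

\begin{claim}\label{clm:fast}
There are a Turing machine $\cM$ accepting exactly the tiles of $T$, an integer $C\ge1$ and a number $\gamma\in(0,1)$ with the following property. Every $x\in\limspace$ is the image of a hierarchy in which each tile of $z^{(\ell)}$ has length at most $C\tilde\mu_\ell^{\gamma}$, and is accepted by $\cM$ within that many steps.
\end{claim}

\begin{proof}
The machine guesses a record, checks (T1)--(T3), and compares the resulting tile with its input.

Let $(\grid_\ell)$ and $(x^{(\ell)})$ witness $x\in\limspace$. Take $\rho_j=\rho(\grid_j)$ and $\lambda_j=\lambda(\grid_j)$, so that $M_j=\tilde\mu_j$ and no history is bad. If $v$ has coordinates $i$ in the box $\rect^\ell_p$ of shape $n$, let $z^{(\ell)}_v$ be the tile of the record $((\rho_j,\lambda_j)_{j\le\ell},n,i,x^{(\ell+1)}_p,x^{(\ell)}_v)$. This is a hierarchy with image $x$.

Put $M=\tilde\mu_\ell\ge2^\ell$ and $\beta=\max(\alpha,\delta)$. By (a), each of the $O(\ell+1)$ integers in the record has $O(M^\beta)$ bits. By (c), so do $a$ and $b$. Building the tile and checking (T1) and (T3) takes only $\ell$ steps of enumeration and $O(\ell+1)$ copies, increments and comparisons. To compute $M_{\ell-1}$ and $M_\ell$, discard a longest side of each $\rho_j$ with $j<\ell$, and multiply the other sides. All numbers in these products are at most $M$, so the products, and the integer parts of the bounds in (T2), cost $\polylog(2M)$ steps. Lemma~\ref{lem:ram} then checks (T2). The total is $O(M^\beta\polylog(2M))$, uniformly in $x$ and $\ell$, so any $\gamma\in(\beta,1)$ works.
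\end{proof}

We fix $\cM$, $C$ and $\gamma$, an integer $h\ge1$ with $1-1/h\ge\gamma$, and $Q=8C$.

\subsection{Layers}
Let $\pi$ be an ordering of the axes, $q$ an axis and $f\in\{0,1\}^d$. Apply the box lemma to $\cM$ with the marks fixed to $f$. We use a cable of direction $k$ for each color $t_k^\pm$, one of direction $\pi(1)$ for the down word, and one of direction $q$ for the up word. This gives a finite tileset $S_{\pi,q,f}$.

A \emph{layer} on a lattice assigns to each cell a triple $(\pi,q,f)$ and a tile of $S_{\pi,q,f}$, subject to the following local rules. We call the faces colored $\#$ \emph{walls}.
\begin{itemize}
\item Adjacent tiles match, and $(\pi,q)$ is constant.
\item Adjacent cells that are not separated by a wall have the same $f$.
\item At a wall of direction $k$, the entry of the cable $t_k^+$ in the lower cell equals the entry of the cable $t_k^-$ in the upper cell.
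\item No cell has walls on two opposite faces.
\end{itemize}
Suppose that the walls are the boundaries of the boxes of a grid $(B_v)_{v\in\Z^d}$. By Lemma~\ref{lem:box}(i), the marks and $\pi$-texts in $B_v$ form a tile $z_v\in T$. By the third rule, the tiling $z$ is valid. We say that the layer \emph{draws} $z$ on the boxes $B_v$.

Let $y$ be a layer on $\Lambda$, with parameters $(\pi,q)$. Let $y'$ be a layer on a lattice $\Lambda'\subseteq\Lambda$ of equal or double mesh. We say that $y'$ \emph{follows} $y$ if:
\begin{enumerate}[label=(L\arabic*)]
\item The ordering of $y'$ is $\pi^q$. In particular, its down cables have direction $q$.
\item Two cells adjacent in $\Lambda'$ in direction $k$ are separated by a wall of $y'$ if and only if the segment between them crosses a wall of $y$ whose upper cell has $f_k=1$.
\item The up entries of $y$ are empty on the lines of direction $q$ that miss $\Lambda'$. At each cell of $\Lambda'$ whose lower face of direction $q$ is a wall of $y'$, the down entry of $y'$ equals the up entry of $y$.
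\end{enumerate}

\begin{claim}\label{clm:follow}
Suppose that $y$ draws $z$ on boxes $B_v$, and let $(\rect_p)$ be the grid of $z$. If $y'$ follows $y$, then $y'$ draws a tiling $z'$ on the boxes $B'_p=\Lambda'\cap\bigcup_{v\in\rect_p}B_v$. The down word of $z'_p$ is the up word of $z$ at the corner of $\rect_p$.
\end{claim}

\begin{proof}
Each $B_v$ has sides at least $2$, so it meets $\Lambda'$, and the $B'_p$ form a grid of $\Lambda'$. By (L2), their boundaries are the walls of $y'$. So $y'$ draws a tiling $z'$.

The first cell of a line of direction $q$ in $B'_p$ lies in a box $B_v$ with $v$ on the lower facet of direction $q$ of $\rect_p$, again because sides are at least $2$. By (L3), the down entry of the line is the up entry of $B_v$ at that cell. It is empty unless $v$ is the corner of $\rect_p$, since the other tiles have empty up words. Also by (L3), every non-empty up line of the corner box meets $\Lambda'$. So the two cables have the same non-empty entries on the same lines, and by (L1) these are read in the same order.
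\end{proof}

\subsection{End of the proof}
Consider a chain of lattices $\Z^d=\Lambda_0\supset\Lambda_1\supset\cdots$ of meshes $2^j$, and layers $(y^{(\ell)})_{\ell\in\N}$ such that
\begin{equation}\label{eq:tower}
y^{(\ell)}\text{ lies on }\Lambda_{\lfloor\ell/h\rfloor}\quad\text{and}\quad y^{(\ell+1)}\text{ follows }y^{(\ell)}.
\end{equation}
Regard the $h$ layers on $\Lambda_j$ as a single configuration $y_j$. All the rules above are conditions of bounded range on the pairs $(y_j,y_{j+1})$, and they do not depend on $j$. By the tower lemma, the possible first layers $y^{(0)}$ form a sofic shift.

Group this shift into cubes of side $Q$. Keep only the cubes whose walls are exactly their outer faces, and whose down word consists of the empty history and a tile $b$ with $\dec(b)\in\mathcal A$. Replace each such cube by $\dec(b)$. We obtain a sofic shift $Z\subseteq\mathcal A^{\Z^d}$, and Theorem~\ref{thm:main} follows from the next claim.

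\begin{claim}
We have $\limspace=X\cap Z$.
\end{claim}

\begin{proof}[Proof of $X\cap Z\subseteq\limspace$]
Let $x\in X\cap Z$ come from layers $(y^{(\ell)})$. The layer $y^{(0)}$ draws a valid $T$-tiling on the $Q$-cubes, and its history has length $1$. By Claim~\ref{clm:follow} and induction, the layers draw a hierarchy. Its image is $x$, so $x\in\limspace$ by Claim~\ref{clm:sound}.
\end{proof}

\begin{proof}[Proof of $\limspace\subseteq X\cap Z$]
Let $x\in\limspace$, and let $(z^{(\ell)})$ be the hierarchy of Claim~\ref{clm:fast}. We draw it with $\Lambda_j=2^j\Z^d$.

\emph{Boxes.} Put $U^0_p=Qp+\{0,\dots,Q-1\}^d$ and $U^{\ell+1}_p=\bigcup_{v\in\rect^\ell_p}U^\ell_v$. The tile $z^{(\ell)}_p$ will be drawn on $B^\ell_p=U^\ell_p\cap\Lambda_{\lfloor\ell/h\rfloor}$. Define shapes $N_\ell$ and $n_\ell$ by
\[ N_\ell=\prod_{j<\ell}\rho(\grid_j),\qquad n_{\ell,k}=4C\left\lfloor N_{\ell,k}/2^{\lfloor\ell/h\rfloor}\right\rfloor. \]
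Then $N_{\ell,k}\ge2^\ell$ and $\mu(N_\ell)\ge\tilde\mu_\ell$. We need three estimates.
\begin{enumerate}[label=(N\arabic*)]
\item The box $B^\ell_p$ has shape at least $2n_\ell$, because $U^\ell_p$ has shape at least $QN_\ell$.
\item We have $n_\ell\le n_{\ell+1}$, because $N_{\ell+1}\ge2N_\ell$ while the mesh at most doubles.
\item We have $\mu(n_\ell/2)\ge C\tilde\mu_\ell^{\gamma}$, because $n_{\ell,k}/2\ge CN_{\ell,k}2^{-\ell/h}\ge CN_{\ell,k}^{1-1/h}\ge CN_{\ell,k}^{\gamma}$.
\end{enumerate}

\emph{Orderings.} Let $\pi_0$ be any ordering, let $q_\ell$ be the axis of a longest side of $n_{\ell+1}$, and put $\pi_{\ell+1}=\pi_\ell^{q_\ell}$. Since $n_0$ is a cube, $\pi_\ell(1)$ is the axis of a longest side of $n_\ell$ for every $\ell$. Layer $\ell$ gets the parameters $(\pi_\ell,q_\ell)$, and each box gets the marks of its tile.

\emph{Cables.} By (N3), every word of a tile of $z^{(\ell)}$ has at most $\mu(n_\ell/2)$ letters. We write these words one letter per line, in order of addresses, and leave the other lines empty.
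\begin{itemize}
\item The colors, and the down words of level $0$, go on the first $n_\ell$-usable lines of their direction. Matching colors then give equal cables on the two sides of each wall.
\item The up words go on the first $n_\ell$-usable lines of direction $q_\ell$ that meet the lattice of layer $\ell+1$. The sides of $n_\ell$ are even, so there are at least $\mu(n_\ell/2)$ such lines.
\item By~\eqref{eq:link}, the down word of $z^{(\ell+1)}_p$ is the up word of $z^{(\ell)}_v$, where $v$ is the corner of $\rect^\ell_p$. It goes on the same lines, extended through $B^{\ell+1}_p$.
\end{itemize}
In the last case, $U^{\ell+1}_p$ and $U^\ell_v$ have the same corner. So the coordinates of these lines in $B^{\ell+1}_p$ are at most their coordinates in $B^\ell_v$, where they meet $\ibox{n_\ell}$. By (N2), they meet the sub-box $\ibox{n_{\ell+1}}$ of $B^{\ell+1}_p$. Their direction is $\pi_{\ell+1}(1)$, so they are $n_{\ell+1}$-usable.

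In each box $B^\ell_p$, all non-empty lines are now $n_\ell$-usable, and by (N3) the machine $\cM$ accepts the texts within $\mu(n_\ell)$ steps. By (N1) and Lemma~\ref{lem:box}(ii), the box has a framed tiling with these cables. These tilings form layers $y^{(\ell)}$, which satisfy (L1)--(L3) by construction. So~\eqref{eq:tower} holds and $x\in Z$. Finally, $x\in X$ by definition.
\end{proof}

\subsection{Final word}
The size of the boxes plays no role in the first inclusion, because the machine $\cM$ checks all the numeric conditions itself. Conditions (a), (c) and (d) serve only to bound its running time in Claim~\ref{clm:fast}. Condition (b) is enforced but enters no estimate, which is why it can be deleted.

\section{Perspectives}\label{sec:persp}

Besides their theorem, the authors of~\cite[Section~3.2]{CGPV26} sketch further properties of their particular cover, such as the preservation of entropy under extra hypotheses. We make no such claim, since our cover leaves many free choices, for instance in the placement of words on cables. Can these choices be made canonical without lengthening the proof much?

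The polynomial gap between $\tilde\mu_\ell^{\alpha}$ and $\tilde\mu_\ell$ pays for the thinning of the lattices and for polylogarithmic overheads. Fitting all levels in $\Z^d$ seems to require only that their densities be summable. Does Theorem~\ref{thm:main} remain true with a polylogarithmic gap?

\end{document}
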